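\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\cS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Theorem-intro}{Theorem}
\newtheorem{Corollary-intro}[Theorem-intro]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Solvable normal subgroups and common envelopes]{Solvable normal subgroups of groups with a common envelope}
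\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ and $\Lambda$ be finitely generated lattices in the same totally disconnected locally compact group. Le Boudec proved that if both are cocompact, then every finitely generated nilpotent normal subgroup of $\Gamma$ reappears, up to finite index, as a normal subgroup of $\Lambda$.

We extend this, up to finite kernel, to all finitely generated solvable normal subgroups of finite rank, and we remove the cocompactness assumption. We also treat commensurated subgroups, infinitely generated normal subgroups of virtually torsion-free lattices, and envelopes that are not totally disconnected.

The range is optimal. The statement fails for every class of finitely generated solvable groups that is stable under finitely generated sections and contains a group of infinite rank. In the presence of torsion it also fails for a central subgroup isomorphic to $\Z[1/p]$.
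\end{abstract}

\maketitle

\section*{Introduction}

An \emph{envelope} of a discrete group $\Gamma$ is a locally compact group in which $\Gamma$ embeds as a lattice. It is a cocompact envelope if the lattice is cocompact. This paper is about the normal subgroups that two groups with a common envelope are forced to share. The structure theorem of Bader--Furman--Sauer \cite{BFS} applies to groups without infinite amenable commensurated subgroups. We are interested in groups that do have such subgroups.

We use the terminology of \cite{LB}. Two groups are \emph{virtually isomorphic} when some finite index subgroup of the first is isomorphic to a finite index subgroup of the second. We add \emph{up to finite kernel} when these subgroups may first be divided by finite normal subgroups. A subgroup is \emph{commensurated} if it is commensurable with each of its conjugates. A group has \emph{finite rank} if the minimal number of generators of its finitely generated subgroups is bounded. We write $\cS$ for the class of virtually solvable groups of finite rank. It contains the polycyclic groups, the groups $\Z[1/n]\rtimes\Z$, and all finitely generated solvable subgroups of $\mathrm{GL}(n,\Q)$.

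\subsection*{Totally disconnected envelopes}

Our starting point is Theorem 1 of Le Boudec \cite{LB}. It says that if a finitely generated group $\Gamma$ has a finitely generated \emph{nilpotent} normal subgroup $A$, and shares a totally disconnected \emph{cocompact} envelope with $\Lambda$, then some finite index subgroup of $\Lambda$ has a normal subgroup virtually isomorphic to $A$. Our main result is the following.

\begin{Theorem-intro}\label{thm-main}
Let $\Gamma$ and $\Lambda$ be lattices, not necessarily cocompact, in a totally disconnected locally compact group. Let $A\le\Gamma$ be finitely generated and virtually solvable of finite rank.
\begin{enumerate}[label=(\arabic*)]
\item If $A$ is commensurated in $\Gamma$, then some finite index subgroup $\Lambda'$ of $\Lambda$ has a commensurated subgroup $B$ that is virtually isomorphic to $A$ up to finite kernel. If $A$ is virtually torsion-free, then $A$ and $B$ are virtually isomorphic.
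\item If $A$ is normal in $\Gamma$ and $\Lambda$ is finitely generated, then $B$ can be chosen normal in $\Lambda'$.
\end{enumerate}
\end{Theorem-intro}

In the setting of \cite[Theorem 1]{LB} the group $\Lambda$ is finitely generated and $A$ is virtually torsion-free, so that theorem is a special case. Finite generation of $\Lambda$ cannot be omitted in (2); see Remark \ref{rem-fg}.

Theorem \ref{thm-main} comes from a statement about a single subgroup. Call a subgroup of a locally compact group $G$ \emph{cofinite} if its closure has finite covolume, and \emph{cobounded} if its product with some compact set is $G$. A group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup.

\begin{Theorem-intro}\label{thm-key}
Let $G$ be a totally disconnected locally compact group. Let $A\in\cS$ be a finitely generated subgroup of $G$ whose commensurator is cofinite.
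\begin{enumerate}[label=(\arabic*)]
\item Some finite index subgroup $A_1$ of $A$ normalizes an open locally elliptic subgroup $E$ of $G$ in which $A_1\cap E$ is cobounded.
\item If $A$ is discrete or virtually polycyclic, then $A$ normalizes a compact open subgroup of $G$.
\end{enumerate}
\end{Theorem-intro}

The closest earlier results are all in \cite{LB}. Theorem 2.8 there gives conclusion (2) for a finitely generated nilpotent subgroup with cobounded normalizer, and it is iterated in the proof of Theorem 3.14 to handle the polycyclic radical of a lattice in a Lie group. Groups of finite rank are treated in Theorem 4.7, but only when $A$ is itself cobounded and cofinite. That proof transfers Shalom's property $H_{FD}$ from $A$ to $G$, which is not possible here since nothing is assumed about $\Gamma/A$. Our proof uses no unitary representations. The announced quasi-isometric rigidity of polycyclic groups \cite{OAI} likewise concerns the case $A=\Gamma$, and we do not use it.

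\subsection*{Infinitely generated normal subgroups}

Solvable normal subgroups of finitely generated groups are often infinitely generated. In the absence of torsion this does no harm.

\begin{Theorem-intro}\label{thm-tf}
Let $\Gamma$ be a virtually torsion-free group, and $\Lambda$ a finitely generated group sharing a totally disconnected envelope with $\Gamma$. For every normal subgroup $A\in\cS$ of $\Gamma$, some finite index subgroup of $\Lambda$ has a normal subgroup virtually isomorphic to $A$.
\end{Theorem-intro}

Let $\Rad(\Gamma)$ be the subgroup generated by the solvable normal subgroups of $\Gamma$.

\begin{Corollary-intro}\label{cor-rad}
Let $\Gamma$ and $\Lambda$ be finitely generated and virtually torsion-free, with $\Rad(\Gamma)$ and $\Rad(\Lambda)$ in $\cS$. If $\Gamma$ and $\Lambda$ share a totally disconnected envelope, then $\Rad(\Gamma)$ and $\Rad(\Lambda)$ are virtually isomorphic.
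\end{Corollary-intro}

The assumptions of the first sentence hold for every finitely generated group that is linear over $\Q$ or has finite virtual cohomological dimension.

\subsection*{Arbitrary envelopes}

As pointed out in \cite{LB}, the groups of Leary--Minasyan \cite{LM} show that normality can be lost when the envelope is not totally disconnected, already for $A=\Z^2$. The statement about commensurated subgroups survives after enlarging $A$.

\begin{Theorem-intro}\label{thm-general}
Let $\Gamma$ and $\Lambda$ be lattices in a locally compact group $G$, and let $A\in\cS$ be a finitely generated commensurated subgroup of $\Gamma$. There is a closed subgroup $M$, commensurated by a finite index subgroup of $G$, such that:
\begin{enumerate}[label=(\arabic*)]
\item $A^+=\Gamma\cap M$ is cocompact in $M$, is finitely generated, belongs to $\cS$, and virtually contains $A$;
\item $B=\Lambda\cap M$ is a lattice in $M$, and is cocompact in $M$ if $\Lambda$ is cocompact in $G$;
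\item if $A$ is virtually polycyclic, then so are $A^+$ and $B$, both are cocompact in $M$, and they have the same Hirsch number.
\end{enumerate}
\end{Theorem-intro}

Consider the polycyclic subgroups of a group that are commensurated by a finite index subgroup. By (3), the supremum of their Hirsch numbers is the same for all lattices of a given locally compact group. For the role of commensurated abelian subgroups in the study of the identity component of an envelope, see Margolis \cite{Mar}.

\subsection*{Flexibility}

Neither finite rank nor finite generation of $A$ can be dropped from Theorem \ref{thm-main}, even for finitely generated cocompact lattices.

\begin{Theorem-intro}\label{thm-flex}
Let $p$ be a prime. Each of the following occurs for some finitely generated groups $\Gamma,\Lambda$ with a common totally disconnected cocompact envelope.
\begin{enumerate}[label=(\arabic*)]
\item $\Z/p\Z\wr\Z$ is a direct factor of $\Gamma$, and no finite index subgroup of $\Lambda$ has a non-trivial amenable normal subgroup.
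\item $\Z[1/p]$ is a central subgroup of $\Gamma$, and no finite index subgroup of $\Lambda$ has a commensurated subgroup virtually isomorphic to $\Z[1/p]$ up to finite kernel.
\end{enumerate}
\end{Theorem-intro}

By Kropholler's theorem \cite{Kro}, a finitely generated solvable group of infinite rank has a section isomorphic to $\Z/p\Z\wr\Z$ for some $p$. Theorems \ref{thm-main} and \ref{thm-flex} therefore give:

\begin{Corollary-intro}
Let $\mathcal C$ be a class of finitely generated solvable groups that is stable under quotients and finitely generated subgroups. Then \cite[Theorem 1]{LB} holds, up to finite kernel, for all $A\in\mathcal C$ if and only if every group in $\mathcal C$ has finite rank.
\end{Corollary-intro}

\subsection*{Convention}
We abbreviate totally disconnected locally compact to \emph{tdlc}. A subset of a locally compact group is \emph{bounded} if it is relatively compact.

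\subsection*{Outline and organisation}

Section \ref{sec-prelim} contains background, and Section \ref{sec-key} proves Theorem \ref{thm-key}. An element $t$ with tidy subgroup $V$ defines a directed graph on $G/V$. By Poincar\'e recurrence, every edge issuing from $V$ begins a directed path that ends in the orbit of the commensurator. Recurrence was combined with tidy subgroups by Willis \cite{W17}, and the graph is that of M\"oller \cite{Mol}. If $A$ is nilpotent, two distinct edges would contradict polynomial growth. In general we pass to a completion in which the Fitting subgroup of $A$ has locally elliptic closure. A shadowing property, modelled on hyperbolic dynamics, then shows that this subgroup accounts for all the edges.

Theorems \ref{thm-main} and \ref{thm-tf} are proved in Section \ref{sec-lattices}, Theorem \ref{thm-general} in Section \ref{sec-general}, and Theorem \ref{thm-flex} in Section \ref{sec-flex}.

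\section{Preliminaries}\label{sec-prelim}

\subsection{On cobounded and cofinite subgroups}

Being cofinite passes to larger subgroups, to finite index subgroups, and to images under continuous homomorphisms with dense image. If $O$ is open and $\Gamma$ is cofinite (resp.\ cobounded), then $\Gamma\cap O$ is cofinite (resp.\ cobounded) in $O$. An open subgroup that is cofinite or cobounded has finite index.

The next two facts are Propositions 1.1 and 1.8 in \cite{LB}. The second is due to Wang.

\begin{Proposition}\label{prop-basic}
Let $G$ be a locally compact group.
\begin{enumerate}[label=(\arabic*)]
\item If $G$ is compactly generated, each cobounded subgroup of $G$ contains a finitely generated cobounded subgroup.
\item A compact normal subgroup of a closed cocompact subgroup of $G$ lies in a compact normal subgroup of $G$.
\end{enumerate}
\end{Proposition}

Call a subgroup \emph{locally bounded} if its finitely generated subgroups are bounded. Applying (1) to compactly generated open subgroups gives:

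\begin{Lemma}\label{lem-LE}
A tdlc group with a cobounded, locally bounded subgroup is locally elliptic.
\end{Lemma}

\subsection{On commensurated open subgroups}

The following is a variant of \cite[Lemma 2.6]{LB}.

\begin{Lemma}\label{lem-comm}
Let $O$ be an open subgroup of $G$, and $A$ a cobounded subgroup of $O$. Then $\Comm_G(A)\le\Comm_G(O)$. If $\Comm_G(A)$ is cofinite, then $\Comm_G(O)$ is open of finite index.
\end{Lemma}

\begin{proof}
Let $g$ commensurate $A$. The open subgroup $O\cap gOg^{-1}$ contains $A\cap gAg^{-1}$, which is cobounded in both $O$ and $gOg^{-1}$. So it has finite index in both. Finally, $\Comm_G(O)$ is open because it contains $O$.
\end{proof}

Let $O$ be an open commensurated subgroup of $G$. The \emph{Schlichting completion} of $(G,O)$ is the closure $\widehat G$ of the image of $G$ in $\mathrm{Sym}(G/O)$. It is a tdlc group, and $G\to\widehat G$ is continuous with dense image. The preimage of every compact open subgroup of $\widehat G$ is commensurable with $O$. See \cite[\S3]{SW}.

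\begin{Lemma}\label{lem-bg}
Let $A=\langle t_1\rangle\cdots\langle t_r\rangle$ be a subgroup of a tdlc group. If each $t_i$ normalizes a compact open subgroup $U_i$, then $A$ normalizes a compact open subgroup.
\end{Lemma}

\begin{proof}
The formula $d(U,U')=\log\big([U:U\cap U'][U':U\cap U']\big)$ defines a conjugation-invariant metric on compact open subgroups. Fix $U$. Then $d(U,aUa^{-1})\le2\sum_i d(U,U_i)$ for all $a\in A$, so the $A$-conjugates of $U$ are uniformly commensurable. By the theorem of Schlichting and Bergman--Lenstra \cite{Sch,BL}, $A$ normalizes a subgroup commensurable with $U$. Its closure is compact and open.
\end{proof}

\subsection{On solvable groups of finite rank}

For $A\in\cS$, let $h(A)$ be the Hirsch number and $R(A)$ the intersection of the finite index subgroups. Let $A^q$ be the subgroup generated by $q$-th powers. A group in $\cS$ of finite exponent is finite. So the $A^q$ are characteristic subgroups of finite index, and every finite index subgroup contains one of them.

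\begin{Proposition}\label{prop-rank}
Let $A\in\cS$.
\begin{enumerate}[label=(\arabic*)]
\item If $A$ is finitely generated, then $R(A)$ is a finite direct product of Pr\"ufer groups and $A/R(A)$ is virtually torsion-free.
\item If $A$ is solvable and torsion-free, then its Fitting subgroup $\Fit(A)$ is nilpotent, and $A/\Fit(A)$ is finitely generated and virtually abelian.
\item If $A$ is finite-by-(torsion-free), then it is virtually torsion-free.
\item If $A$ is finitely generated, then it is a product of finitely many cyclic subgroups.
\end{enumerate}
\end{Proposition}

For (1)--(3) see \cite[\S\S5.1--5.2]{LR} and \cite[Proposition 4.1]{LB}; for (4) see \cite{Kro}. In case (1), $R(A)$ is an increasing union of finite characteristic subgroups.

Let $Q\in\cS$ be solvable and torsion-free, with $Q/\Fit(Q)$ abelian. Let $\mathfrak n$ be the Lie algebra of the rational Malcev completion of $\Fit(Q)$. The normal subgroup $\Fit(Q)$ acts unipotently on $\mathfrak n\otimes\C$, hence trivially on the composition factors of this $Q$-module. These factors are therefore characters $\chi_1,\dots,\chi_d\colon Q/\Fit(Q)\to\C^\times$, which we call the \emph{weights}.

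The common kernel of the weights in $Q$ acts unipotently on $\mathfrak n$ and is abelian modulo $\Fit(Q)$. So it is nilpotent, and it equals $\Fit(Q)$. It follows that $\Fit(Q_1)=Q_1\cap\Fit(Q)$ for every finite index subgroup $Q_1$, since $\Fit(Q_1)$ acts unipotently on $\mathfrak n$.

\begin{Definition}
A group $Q$ as above is \emph{neat} if all the groups $\chi_i(Q)$ are torsion-free.
\end{Definition}

In that case $Q/\Fit(Q)$ is torsion-free. Neatness passes to finite index subgroups. By Proposition \ref{prop-rank}(2), every torsion-free group in $\cS$ is virtually neat.

\begin{Lemma}\label{lem-neat}
Let $Q$ be neat and $N=\Fit(Q)$.
\begin{enumerate}[label=(\arabic*)]
\item Suppose that $Q$ is commensurated in a group $\Gamma$. Then so is $N$. Moreover $\Gamma$ has a finite index subgroup $\Gamma_1$ such that for all $\gamma\in\Gamma_1$ and $t\in Q$ there is $m\ge1$ with $\gamma t^m\gamma^{-1}\in Nt^m$.
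\item An automorphism of $Q$ that fixes a positive power of every element is trivial.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Conjugation by $\gamma\in\Gamma$ is an isomorphism between two finite index subgroups of $Q$, and it matches their Fitting subgroups. So $N$ is commensurated, and $\Gamma$ acts on $\mathfrak n$ and on $Y=(Q/N)\otimes\Q$. The two representations of $Q\cap\gamma^{-1}Q\gamma$ on $\mathfrak n$ given by $t$ and by $\gamma t\gamma^{-1}$ are conjugate. Hence $\Gamma$ permutes the finite set of linear maps $\chi_i\otimes\Q\colon Y\to\C^\times\otimes\Q$. These maps separate the points of $Y$, so the kernel $\Gamma_1$ of this permutation action is trivial on $Y$. As $Q/N$ embeds in $Y$, the claim follows.

(2) Let $\varphi$ be such an automorphism. Roots are unique in torsion-free nilpotent groups, so $\varphi$ is trivial on $N$ and on $Q/N$. Thus $z=\varphi(t)t^{-1}$ is central in $N$ for every $t\in Q$. If $\varphi(t^m)=t^m$, then $(1+t+\dots+t^{m-1})\log z=0$ in $\mathfrak n$. By neatness this operator is invertible, so $z=1$.
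\end{proof}

The next two lemmas are known in the theory of minimax groups (see \cite{LR}). We prove them in the form we need.

\begin{Lemma}\label{lem-index}
If $A\in\cS$ is finitely generated and $H\le A$ satisfies $h(H)=h(A)$, then $H$ has finite index.
\end{Lemma}

\begin{proof}
Suppose first that $A$ is neat, and let $N=\Fit(A)$. The subgroup $HN$ has finite index, so we may assume $A=HN$. Then $N/[N,N]$ is a finitely generated $\Z[A/N]$-module. The image of $H\cap N$ is a submodule with torsion quotient, and this quotient therefore has finite exponent. By multilinearity of commutators, each group $\gamma_i(N)/\gamma_i(H\cap N)\gamma_{i+1}(N)$ has finite exponent, where $\gamma_i$ denotes the lower central series. These groups are finite, so $H\cap N$ has finite index in $N$.

In general, the first case shows that $HR(A)$ has finite index. It is then finitely generated, so it equals $HF$ for some finite characteristic subgroup $F$ of $R(A)$.
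\end{proof}

\begin{Lemma}\label{lem-supp}
Let $A\in\cS$ be finitely generated with $A/R(A)$ neat, and let $N$ be the preimage of $\Fit(A/R(A))$. Then the finitely generated subgroups of $N$ are virtually nilpotent. Moreover there is a finitely generated nilpotent subgroup $C\le A$ such that $CN$ has finite index.
\end{Lemma}

\begin{proof}
Let $H\le A$ be finitely generated with nilpotent image in $A/R(A)$. This image is finitely presented, so $H\cap R(A)$ is finitely generated as a normal subgroup, and hence finite. Thus $H$ is virtually nilpotent. This proves the first assertion and reduces the second to the case $R(A)=1$.

Choose a finitely generated $C$ with $CN$ of finite index and $h(C)$ minimal. Put $K=C\cap N$. The abelian group $C/K$ acts on $Y=(K/[K,K])\otimes\Q$. If this action is unipotent, so is the action of $C$ on the Lie algebra of $K$, and $C$ is nilpotent.

Otherwise there are $t\in C$ and a non-zero quotient module of $Y$ on which $t-1$ is invertible. Let $J=K/K_1$ be the image of $K$ in that module. The operator $t-1$ is killed by an integer polynomial with non-zero constant term, so $(t-1)J$ has finite index in $J$. The conjugacy class of $t$ in $C/K_1$ lies in $Jt$, and is therefore a finite union of $J$-classes. So if $Z$ is the centralizer of $t$ in $C/K_1$, then $ZJ$ has finite index, while $Z\cap J=1$. A large enough finitely generated subgroup of the preimage of $Z$ contradicts the minimality of $h(C)$.
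\end{proof}

\section{Subgroups with cofinite commensurators in tdlc groups}\label{sec-key}

In this section $G$ is a tdlc group.

\subsection{Tidy subgroups and recurrence}

Let $t\in G$. Let $P_-(t)$ be the subgroup of those $g$ for which $\{t^jgt^{-j}:j\ge0\}$ is bounded. Put $P_+(t)=P_-(t^{-1})$ and $\Lev(t)=P_-(t)\cap P_+(t)$. These groups do not change if $t$ is replaced by a positive power. Let $\con(t)$ be the group of those $g$ with $t^jgt^{-j}\to1$ as $j\to+\infty$. For a compact open subgroup $V$, put
\[
V_-=\bigcap_{j\ge0}t^{-j}Vt^j,\qquad V_+=\bigcap_{j\ge0}t^jVt^{-j},\qquad V_0=V_-\cap V_+,\qquad V_{--}=\bigcup_{j\ge0}t^{-j}V_-t^j .
\]
Then $tV_-t^{-1}\le V_-$, $t^{-1}V_+t\le V_+$ and $\con(t)\le V_{--}$. The subgroup $V$ is \emph{tidy} for $t$ if $V=V_-V_+$ and $V_{--}$ is closed. We use the following results.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The tidy subgroups for $t$ are the compact open subgroups that minimize $[tVt^{-1}:V\cap tVt^{-1}]$. They are tidy for $t^k$ for all $k\in\Z$ \cite{W94,W01}.
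\item\label{T2} If $V$ is tidy, then $V\cap P_\pm(t)=V_\pm$ \cite[Lemma 9]{W94}. Consequently $V_{--}\cap\Lev(t)=V_0$.
\item\label{T3} $P_-(t)=\con(t)\Lev(t)$. This is \cite[Corollary 3.17]{BW}; see \cite{Jaw} for non-metrizable groups.
\item\label{T4} The elements of a finitely generated nilpotent subgroup have a common tidy subgroup \cite[\S4]{SW}.
\end{enumerate}

Let $V$ be tidy for $t$. A \emph{$t$-path} is a sequence of cosets $(g_jV)_{j\in I}$, indexed by an interval of $\Z$, such that $g_{j+1}\in g_jVtV$. The next lemma is essentially contained in \cite{Mol}.

\begin{Lemma}\label{lem-path}
\begin{enumerate}[label=(\arabic*)]
\item Every $t$-path has the form $(xt^jV)_{j\in I}$ for some $x\in G$.
\item Two $t$-paths indexed by $\{0,\dots,n\}$ with the same first term and the same last term are equal.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $VtV=V_-V_+tV=V_-tV$. Suppose that $xt^iV=g_iV$ for $a\le i\le j$. Then $g_{j+1}V=xt^jvtV$ for some $v\in V_-$. The element $x'=xt^jvt^{-j}$ satisfies $x't^{j+1}V=g_{j+1}V$, and $x't^iV=xt^iV$ for $i\le j$. This proves (1) for finite $I$. The general case follows from compactness of the sets $g_jVt^{-j}$.

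For (2) we may assume that both paths start at $V$. The construction above then writes them as $(xt^jV)$ and $(x't^jV)$ with $x,x'\in V_-$. Put $w=x^{-1}x'$. Then $t^{-n}wt^n\in V\cap P_-(t)=V_-$, so $t^{-j}wt^j\in V_-$ for all $j\le n$.
\end{proof}

The following is a version of the recurrence argument of \cite{W17} in which the first edge is prescribed.

\begin{Lemma}\label{lem-rec}
Let $\Gamma\le G$ be cofinite, let $V$ be tidy for $t$, and let $g\in VtV$. There are $k\ge1$, $w\in V_-$ and $v\in V_+$ such that $wtV=gV$ and $wt^kv\in\Gamma$.
\end{Lemma}

\begin{proof}
The set $\Omega=\{u\in V:utV=gV\}$ is open and non-empty, so its image in $\overline\Gamma\backslash G$ has positive measure. By Poincar\'e recurrence, $\overline\Gamma\Omega t^k$ meets $\overline\Gamma\Omega$ for some $k\ge1$. Hence the open set $\Omega t^kV$ meets $\overline\Gamma$, and so it contains some $\gamma\in\Gamma$.

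Write $\gamma\in u_-u_+t^kV=u_-t^kV$ with $u_\pm\in V_\pm$ and $u_-u_+\in\Omega$. Then $\gamma=u_-t^kv_-v$ with $v_-\in V_-$ and $v\in V_+$. The element $w=u_-t^kv_-t^{-k}$ lies in $V_-$, and $wtV=u_-tV=u_-u_+tV=gV$.
\end{proof}

\subsection{Nilpotent subgroups}

\begin{Proposition}\label{prop-nilp}
A finitely generated nilpotent subgroup $N\le G$ with cofinite commensurator normalizes a compact open subgroup.
\end{Proposition}

\begin{proof}
Let $V$ be tidy for all elements of $N$, by \ref{T4}. It suffices to show that $VtV=tV$ for every $t\in N$. Suppose that $g\in VtV$ and $gV\ne tV$. Lemma \ref{lem-rec} gives $y=wt^kv\in\Comm_G(N)$ with $wtV=gV$. Put $x=t^k$. The $t$-paths $(wt^jV)_{0\le j\le k}$ and $(t^jV)_{0\le j\le k}$ start at $V$ and are distinct, so $yV\ne xV$ by Lemma \ref{lem-path}(2).

Since $x,y\in VxV$, the prefixes of a positive word in $x,y$ define an $x$-path. Two distinct words of the same length define distinct paths, because $xV\ne yV$. By Lemma \ref{lem-path}(2) they represent distinct elements of $G$.

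Let $r$ be an integer larger than the degree of polynomial growth of $N$. Put $x_j=y^jxy^{-j}$, and choose $m\ge1$ with $x_j^m\in N$ for $0\le j\le r$. For $i_1,\dots,i_r\in\{m,2m,\dots,nm\}$ with sum $i$, consider
\[
x^{i_1}y\,x^{i_2}y\cdots x^{i_r}y\,x^{-i}y^{-r}=x_0^{i_1}x_1^{i_2}\cdots x_{r-1}^{i_r}\,x_r^{-i}.
\]
Right multiplication by $y^rx^{rnm}$ turns the left-hand sides into distinct positive words of the same length. So these $n^r$ elements are distinct. By the right-hand side they lie in a ball of $N$ of radius $O(n)$. This contradicts the choice of $r$.
\end{proof}

\subsection{Shadowing}

For sequences $(a_j)_{j\in\Z}$ and $(b_j)_{j\in\Z}$ in a locally compact group, write $a_j\approx b_j$ if $\{a_j^{-1}b_j:j\in\Z\}$ is bounded. This is an equivalence relation.

\begin{Proposition}\label{prop-shadow}
Let $L$ be a tdlc group with a dense, locally bounded, solvable subgroup $N$ of finite rank. Let $L\rtimes\langle s\rangle$ be a semi-direct product with a discrete infinite cyclic group. Let $g_j\in Ls^j$, $j\in\Z$, be such that $\{g_j^{-1}g_{j+1}\}$ is bounded. Then $g_j\approx xs^j$ for some $x\in L$.
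\end{Proposition}

\begin{proof}
Suppose first that $L$ is abelian. Let $\alpha$ be conjugation by $s$, and let $W\le L$ be tidy for $s$. The group $L/W$ is a torsion quotient of $N$. As it has finite rank, it has finitely many elements of each order. So the subgroups $W_q=\{y\in L:y^q\in W\}$, $q\ge1$, are compact and open, and they form a directed family with union $L$. The map $y\mapsto y^q$ induces an injection
\[
\alpha(W_q)/(\alpha(W_q)\cap W_q)\longrightarrow\alpha(W)/(\alpha(W)\cap W).
\]
By \ref{T1}, every $W_q$ is tidy for $s$. Choose $q$ such that $g_j^{-1}g_{j+1}\in W_qs$ for all $j$. Then $(g_jW_q)$ is an $s$-path, and Lemma \ref{lem-path}(1) gives the required element $x\in g_0W_q\subseteq L$.

In general we use induction on the derived length. Let $Z$ be the closure of the last non-trivial derived subgroup of $N$. It is also the closure of the corresponding derived subgroup of $L$, so it is abelian and normal in $L\rtimes\langle s\rangle$. Both $Z$ and $L/Z$ satisfy the assumptions. By induction $g_j=xz_js^jk_j$, with $x\in L$, $z_j\in Z$, and $k_j$ in a fixed compact subset of $L$. The sequence $z_js^j=x^{-1}g_jk_j^{-1}$ has bounded increments. By the abelian case $z_js^j\approx x's^j$ for some $x'\in Z$. Hence $g_j\approx xx's^j$.
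\end{proof}

The next proposition is the main step in the proof of Theorem \ref{thm-key}.

\begin{Proposition}\label{prop-edges}
Let $t\in G$ normalize a locally bounded solvable subgroup $N$ of finite rank. Let $\Gamma\le G$ be cofinite. Suppose that for every $\gamma\in\Gamma$ there is $m\ge1$ with $\gamma t^m\gamma^{-1}\in Nt^m$. Then $VtV\subseteq NtV$ for every $V$ tidy for $t$.
\end{Proposition}

\begin{proof}
Let $L=\overline N$ and $g\in VtV$. By Lemma \ref{lem-rec} there is $\gamma=wt^kv\in\Gamma$ with $w\in V_-$, $v\in V_+$ and $wtV=gV$. Choose $s=t^m$ and $n\in N$ with $\gamma s\gamma^{-1}=ns$. Define
\[
g_j=s^j\quad(j\le0),\qquad g_j=(ns)^j=\gamma s^j\gamma^{-1}\quad(j\ge0).
\]
For $j\le0$ we have $g_j^{-1}ws^j=s^{-j}ws^j\in V_-$. For $j\ge0$ we have
\[
g_j=ws^j\cdot t^k(s^{-j}vs^j)\gamma^{-1}\in ws^j\cdot t^kV_+\gamma^{-1}.
\]
Thus $g_j\approx ws^j$.

On the other hand, let $\Z$ act on $L$ through $s$. We apply Proposition \ref{prop-shadow} in $L\rtimes\Z$ and map the result to $G$. This gives $x\in L$ with $g_j\approx xs^j$. So $xs^j\approx ws^j$, which means that $x^{-1}w\in\Lev(t)$. In particular $x\in P_-(t)$.

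Now let $\Z$ act on $L$ through $t$. By \ref{T3} in $L\rtimes\Z$, we can write $x=x'z$ with $x'\in L\cap\con(t)$ and $z\in\Lev(t)$. Then
\[
x'^{-1}w=z\,x^{-1}w\in V_{--}\cap\Lev(t)=V_0 .
\]
Therefore $gV=wtV=x'tV$. Finally $LtV=NtV$, because $tVt^{-1}$ is open.
\end{proof}

\subsection{The proof of Theorem \ref{thm-key}}

If a finite index subgroup of $A$ normalizes a compact open subgroup, then $A$ normalizes the intersection of its finitely many $A$-conjugates. So in both parts we may assume that $A/R$ is neat, where $R=R(A)$. Let $\Gamma=\Comm_G(A)$, and let $N$ and $C$ be as in Lemma \ref{lem-supp}.

All finite index subgroups of $A$ have the same finite residual, so $R$ is normal in $\Gamma$. Apply Lemma \ref{lem-neat}(1) in $\Gamma/R$. It shows that $N$ is commensurated in $\Gamma$, and gives a finite index subgroup $\Gamma_1\le\Gamma$ such that
\begin{equation}\label{eq-central}
\text{for all $\gamma\in\Gamma_1$ and $t\in A$ there is $m\ge1$ with $\gamma t^m\gamma^{-1}\in Nt^m$.}\tag{$*$}
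\end{equation}

\medskip\noindent\emph{Step 1: making $N$ locally bounded.}
Choose a finitely generated nilpotent subgroup $N_0\le N$ with $h(N_0)=h(N)$. It has finite index in every finitely generated subgroup of $N$ containing it. So all such subgroups $N_0$ are commensurable, and $\Gamma$ commensurates $N_0$. By Proposition \ref{prop-nilp}, $N_0$ normalizes a compact open subgroup $U$. Put $O_0=UN_0$.

By Lemma \ref{lem-comm} we may replace $G$ by the open subgroup $\Comm_G(O_0)$, which contains $\Gamma$. Let $\rho\colon G\to\widehat G$ be the Schlichting completion of $(G,O_0)$. Then $\rho(N_0)$ is bounded, so $\rho(N)$ is locally bounded. Also $\rho(\Gamma_1)$ is cofinite.

\medskip\noindent\emph{Step 2: an invariant open subgroup.}
By \ref{T4} there is $V\le\widehat G$ tidy for all elements of $\rho(C)$. By \eqref{eq-central} and Proposition \ref{prop-edges}, $VtV\subseteq\rho(N)tV$ for all $t\in\rho(C)$. Using this for $t$ and then for $t^{-1}$, we get
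\[
\rho(N)V\cdot tVt^{-1}\subseteq\rho(N)\,tVt^{-1}\subseteq\rho(N)\,t\rho(N)t^{-1}V=\rho(N)V .
\]
So the open subgroup $\widehat D$ generated by the $\rho(C)$-conjugates of $V$ is contained in $\rho(N)V$. Hence $\widehat D=(\rho(N)\cap\widehat D)V$, and $\widehat D$ is locally elliptic by Lemma \ref{lem-LE}.

Let $D=\rho^{-1}(\widehat D)$, so that $D=(N\cap D)\rho^{-1}(V)$. Since $\rho^{-1}(V)$ is commensurable with $O_0$, it contains a finite index subgroup of $N_0$ as a cobounded subgroup. So $N\cap D$ is cobounded in $D$, and $h(N\cap D)=h(N)$. The subgroup $A_1=(N\cap D)C$ normalizes $D$ and satisfies $h(A_1)=h(A)$. By Lemma \ref{lem-index} it has finite index in $A$.

\medskip\noindent\emph{Step 3: proof of (1).}
Let $\mathcal O$ be the family of preimages in $G$ of the compact open subgroups of $\widehat D$. It is directed and invariant under $A_1$. Each $O\in\mathcal O$ is commensurable with $O_0=UN_0$. By Proposition \ref{prop-basic}(2), $O$ has a compact open normal subgroup, and the quotient is finitely generated and virtually nilpotent. So $O$ has a largest compact normal subgroup $W(O)$, which is open. The same proposition shows that $W(O)\le W(O')$ whenever $O\le O'$ are in $\mathcal O$.

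It follows that $E=\bigcup_{O\in\mathcal O}W(O)$ is an open locally elliptic subgroup of $D$, normalized by $A_1$. As $N\cap D$ is cobounded in $D$, the subgroup $N\cap E\le A_1$ is cobounded in $E$.

\medskip\noindent\emph{Step 4: proof of (2).}
Let $T=A_1\cap E$. If $A$ is virtually polycyclic, then $T$ is finitely generated, hence bounded. So $E$ is compact and we are done.

Suppose that $A$ is discrete. Then $T$ is locally finite, so $T\le R$. Let $t\in A_1$. The group $T\langle t\rangle$ is a cocompact lattice in the open subgroup $E\langle t\rangle$. Every element of $T$ lies in a finite normal subgroup of $A$, and so commutes with a positive power of $t$. Thus this lattice commensurates $\langle t\rangle$. By Proposition \ref{prop-nilp}, $t$ normalizes a compact open subgroup. Proposition \ref{prop-rank}(4) and Lemma \ref{lem-bg} show that $A_1$ does too. \qed

\section{Lattices in a common tdlc group}\label{sec-lattices}

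\subsection{The proof of Theorem \ref{thm-main}}

In view of Theorem \ref{thm-key}(2), Theorem \ref{thm-main} follows from the next proposition. The idea of extending to $G$ the action of $\Gamma$ by virtual automorphisms is taken from \cite[\S2.3]{LB}.

\begin{Proposition}\label{prop-transfer}
Let $\Gamma,\Lambda$ be lattices in a tdlc group $G$. Let $A\in\cS$ be a commensurated subgroup of $\Gamma$ that is finitely generated or virtually torsion-free. If $A$ normalizes a compact open subgroup $U$, then assertions (1) and (2) of Theorem \ref{thm-main} hold, with $B$ of finite index in $\Lambda\cap UA$.
\end{Proposition}

\begin{proof}
Put $R=1$ if $A$ is virtually torsion-free, and $R=R(A)$ otherwise. Replacing $A$ by some $A^q$, we assume that $Q=A/R$ is torsion-free. Let $O=UA$. The finite group $U\cap A$ lies in $R$. So $A\to Q$ extends to a homomorphism $\pi\colon O\to Q$, whose kernel $UR$ is locally elliptic.

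The group $G'=\langle U,\Gamma\rangle$ is open of finite index, and it commensurates $O$ by Lemma \ref{lem-comm}. Put $\Lambda'=\Lambda\cap G'$ and $B_0=\Lambda\cap O$. Then $B_0$ is commensurated in $\Lambda'$. It is a lattice in $O$, so $B_0U$ has finite index in $O$. Thus $B_0/(B_0\cap U)$ embeds with finite index in $A/(A\cap U)$. If $A$ is torsion-free, then $B_0$ is virtually torsion-free by Proposition \ref{prop-rank}(3), and hence virtually isomorphic to $A$. This proves (1).

Now suppose that $A$ is normal in $\Gamma$. Consider the elements $g\in\Comm_G(O)$ for which there are $\alpha_g\in\Aut(Q)$ and a finite index subgroup $O_g\le O\cap g^{-1}Og$ with
\[
\pi(gxg^{-1})=\alpha_g(\pi(x))\qquad\text{for all }x\in O_g .
\]
They form a subgroup. It contains $U$, with $\alpha_g=\mathrm{id}$. It contains each $\gamma\in\Gamma$, with $O_\gamma=(U\cap\gamma^{-1}U\gamma)A$. So it contains $G'$.

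The group $B_0\cap\ker\pi$ is torsion. By Proposition \ref{prop-rank}(1) or (3), $B_0$ has a finite index subgroup $B_1$ whose torsion elements lie in every finite index subgroup of $B_1$. Let $\Sigma$ be a finite symmetric generating set of $\Lambda'$, and put
\[
B_2=B_1\cap\bigcap_{\lambda\in\Sigma}\big(O_\lambda\cap\lambda^{-1}B_1\lambda\big).
\]
This subgroup has finite index in $B_1$, so it contains $B_1\cap\ker\pi$. Choose $q$ with $Q^q\le\pi(B_2)$, and put $B=B_1\cap\pi^{-1}(Q^q)$. Then $B\le B_2$. For $\lambda\in\Sigma$ we obtain
\[
\lambda B\lambda^{-1}\le B_1\cap\pi^{-1}(\alpha_\lambda(Q^q))=B.
\]
So $B$ is normal in $\Lambda'$.
\end{proof}

\begin{Remark}\label{rem-fg}
Let $T=\bigoplus_p\F_p$ and $K=\prod_p\F_p^\times$, over all primes. Let $u\in K$ have a primitive root in each coordinate. Then $\Z\times T$ and $\Lambda=T\rtimes\langle(1,u)\rangle$ are cocompact lattices in $\Z\times(T\rtimes K)$. No non-trivial power of $u$ centralizes a finite index subgroup of $T$. So no finite index subgroup of $\Lambda$ has an infinite cyclic normal subgroup, and Theorem \ref{thm-main}(2) does need $\Lambda$ to be finitely generated.
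\end{Remark}

\subsection{The proof of Theorem \ref{thm-tf}}

By Proposition \ref{prop-transfer} it is enough to prove the following.

\begin{Proposition}\label{prop-tf}
Let $\Gamma$ be a virtually torsion-free lattice in a tdlc group $G$. Every normal subgroup $A\in\cS$ of $\Gamma$ normalizes a compact open subgroup.
\end{Proposition}

\begin{proof}
We may assume that $\Gamma$ is torsion-free and, replacing $A$ by some $A^q$, that $A$ is neat. A compact open subgroup acts freely on $G/\Gamma$, and each of its orbits has the same measure as the subgroup. So $\Gamma$ is cocompact, and compact open subgroups have bounded Haar measure. In particular every open locally elliptic subgroup of $G$ is compact.

Choose a finitely generated $A_0\le A$ with $h(A_0)=h(A)$. Let $A_1\le A$ be any finitely generated subgroup containing $A_0$. By Lemma \ref{lem-index}, all finitely generated subgroups of $A$ of full Hirsch number are commensurable. So $A_0$ and $A_1$ are commensurated in $\Gamma$. By Theorem \ref{thm-key} they normalize compact open subgroups $U_0$ and $U_1$.

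Let $H$ be the group of elements of $G$ with bounded $A_0$-conjugacy class. It depends only on the commensurability class of $A_0$. So it is normalized by $\Gamma$, and it contains $U_0$ and $U_1$. Let $W$ be the largest closed normal locally elliptic subgroup of $H$. Then $H/W$ has no non-trivial compact normal subgroup. The group $WU_0$ is open and locally elliptic, hence compact. We will show that $A_1$ centralizes $H/W$. Since $A_1$ is arbitrary, it follows that $A$ normalizes $WU_0$.

An element of $\Delta=\Gamma\cap H$ has a finite $A_0$-conjugacy class. So it commutes with a positive power of every element of $A$. By Lemma \ref{lem-neat}(2), $\Delta$ centralizes $A$.

The conjugation action of $A_1$ on $H/U_1$ has finite orbits. It commutes with the action of $\Delta$ by left translations, which has finitely many orbits. Hence it factors through a finite group. If $a\in A_1$ acts trivially, then for all $g,h\in H$,
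\[
(aga^{-1})hU_1=a(gh)a^{-1}U_1=ghU_1 .
\]
So $g^{-1}aga^{-1}$ lies in the normal core of $U_1$ in $H$, and hence in $W$. Therefore $A_1$ induces a finite group $F$ of automorphisms of $H/W$.

In $(H/W)\rtimes F$, the group $F$ is normal in the closed cocompact subgroup $(\Delta W/W)\times F$. By Proposition \ref{prop-basic}(2) it lies in a compact normal subgroup. That subgroup meets $H/W$ trivially, and so centralizes it. Thus $F=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rad}]
By Proposition \ref{prop-tf}, $\Rad(\Gamma)$ and $\Rad(\Lambda)$ normalize compact open subgroups $U$ and $U'$ of the common envelope. Put $O=U\Rad(\Gamma)$ and $O'=U'\Rad(\Lambda)$. Proposition \ref{prop-transfer} gives a cocompact subgroup $B\le\Lambda\cap O$ of $O$, virtually isomorphic to $\Rad(\Gamma)$ and normal in a finite index subgroup $\Lambda'$. We may assume that $B$ is solvable and that $\Lambda'$ is normal in $\Lambda$. The finitely many conjugates of $B$ then generate a solvable group, so $B\le\Rad(\Lambda)$.

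It follows that $O\cap O'$ has finite index in $O$. By symmetry it has finite index in $O'$. So $B$ is cocompact in $O'$, and it has finite index in $\Rad(\Lambda)$.
\end{proof}

\section{Arbitrary envelopes}\label{sec-general}

In this section \emph{semisimple} means connected semisimple Lie with trivial center and no compact factor. We use three classical facts about such a group \cite[Chapters V and XI]{Rag}. Cofinite subgroups are Zariski dense (Borel), lattices have discrete normalizers, and covolumes of lattices are bounded below (Kazhdan--Margulis).

We also use the following consequence of theorems of Auslander and Mostow; see \cite[Chapters III and VIII]{Rag} and \cite[\S3.3]{LB}. Yamabe's theorem reduces it to the case of connected Lie groups.

\begin{Theorem}\label{thm-Aus}
Let $\Delta$ be a lattice in a connected-by-compact group $L$. Let $\sigma\colon L\to S$ be a continuous surjective homomorphism onto a semisimple group, with amenable kernel. Then $\sigma(\Delta)$ is a lattice in $S$, and $\Delta\cap\ker\sigma$ is virtually polycyclic and cocompact in $\ker\sigma$.
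\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $G_a$ be the amenable radical of the identity component $G^0$. The group $S=G^0/G_a$ is semisimple and has finite outer automorphism group. After passing to a finite index open subgroup of $G$, we therefore have $G/G_a=S\times D$ with $D$ tdlc. Let $\sigma\colon G\to S$ and $\delta\colon G\to D$ be the projections.

The identity component of the Zariski closure of $\sigma(A)$ is solvable and normalized by the Zariski dense group $\sigma(\Gamma)$. So it is trivial, and we may assume that $\sigma(A)=1$. We apply Theorem \ref{thm-key} to $\delta(A)\le D$. Shrinking $A$ again, we get an open locally elliptic subgroup $E\le D$, normalized by $\delta(A)$, such that $\delta(A)$ is cobounded in $O=E\delta(A)$. If $A$ is virtually polycyclic, then $E$ is compact.

For an open subgroup $K\le D$, write $M_K=\ker\sigma\cap\delta^{-1}(K)$. Put $M=M_O$. By Lemma \ref{lem-comm}, $M$ is commensurated by a finite index subgroup of $G$.

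Let $\Delta$ be $\Gamma$ or $\Lambda$, and write $\Delta_K=\Delta\cap\delta^{-1}(K)$. If $K$ is compact and open, Theorem \ref{thm-Aus} shows that $\sigma(\Delta_K)$ is a lattice in $S$, and that $\Delta\cap M_K$ is virtually polycyclic and cocompact in $M_K$. The compact open subgroups of $E$ form a directed family with union $E$. By the lower bound on covolumes, $\sigma(\Delta_E)$ is a lattice. It is normalized by $\sigma(\Delta_O)$, which is therefore discrete. So $\Delta_OM$ is closed in $\delta^{-1}(O)$, and $M$ is open in $\Delta_OM$. It follows that $\Delta\cap M$ is a lattice in $M$, and is cocompact if $\Delta$ is. This proves (2).

Fix a compact open subgroup $K\le E$. The group $A$ has finitely many orbits on $M/M_K=O/K$. The stabilizer in $\Gamma$ of each point is cocompact in its stabilizer in $M$. So $A^+=\Gamma\cap M$ is cocompact in $M$. Also $A^+$ is a finite union of double cosets $AfP$, where $P=\Gamma\cap M_K$.

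Both $A$ and $P$ are commensurated in $A^+$. Apply Theorem \ref{thm-key}(2) to the image of the virtually polycyclic group $P$ in the Schlichting completion of $(A^+,A)$, where its commensurator is dense. We find that $P$ normalizes a subgroup $A'\le A^+$ commensurable with $A$. The group $A'P$ is finitely generated and belongs to $\cS$. Each $AfP=f(f^{-1}Af)P$ is covered by finitely many left cosets of $A'P$. So $A'P$ has finite index in $A^+$, which proves (1).

Suppose finally that $A$ is virtually polycyclic. Then $E$ is compact, and $M_E$ is an open normal subgroup of $M$ with virtually polycyclic quotient $O/E$. The image of the lattice $\Delta\cap M$ has finite index in this quotient. So $\Delta\cap M$ is virtually polycyclic and cocompact in $M$. In particular $A^+$ and $B$ are quasi-isometric, and they have the same Hirsch number by \cite{Sau}.
\end{proof}

\section{Flexibility results}\label{sec-flex}

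\subsection{First construction}

We prove Theorem \ref{thm-flex}(1). The construction is a characteristic $p$ version of the commensurating HNN-extensions of Leary--Minasyan \cite{LM}; see also \cite{Hug}.

The ring $\mathcal R=\F_p[x,x^{-1}]$ is a cocompact lattice in $\mathcal K=\F_p(\!(x)\!)\times\F_p(\!(x^{-1})\!)$. Let $\mathcal U\le\mathcal K^\times$ be the compact group of pairs of elements of absolute value $1$. Then $L=\mathcal R\rtimes\langle x\rangle\simeq\Z/p\Z\wr\Z$ is a cocompact lattice in the tdlc group $G_1=\mathcal K\rtimes(\langle x\rangle\times\mathcal U)$.

The polynomials $f=x^2+x+1$ and $g=x^2+1$ are coprime, and $c=f/g$ belongs to $\mathcal U$. Conjugation by $c$ maps $g\mathcal R\rtimes\langle x\rangle$ onto $f\mathcal R\rtimes\langle x\rangle$. Both subgroups have index $p^2$ in $L$. Let $\Lambda$ be the corresponding HNN-extension of $L$. Its Bass--Serre tree $T$ is regular of degree $2p^2$.

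Sending the stable letter to $c$ defines a homomorphism $\Lambda\to G_1$, and hence a homomorphism $\Lambda\to G=G_1\times\Aut(T)$. The group $\Lambda$ is transitive on vertices, and the vertex stabilizer $L$ embeds as a cocompact lattice in $G_1$. So $\Lambda$ embeds as a cocompact lattice in $G$. The same is true of $\Gamma=L\times F$, where $F$ is free of rank $p^2$.

The HNN-extension is not ascending. So every finite index subgroup of $\Lambda$ acts on $T$ minimally and with no finite orbit of ends, and its amenable normal subgroups act trivially on $T$. It remains to show that the kernel $J\le L$ of the action of $\Lambda$ is trivial. The group $J\cap\mathcal R$ is stable under multiplication by $c$. Its elements are therefore divisible by all powers of $g$, and $J\cap\mathcal R=0$. So $J$ centralizes $\mathcal R$. Since $\mathcal R$ is its own centralizer in $L$, we get $J=1$. \qed

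\subsection{Second construction}

We prove Theorem \ref{thm-flex}(2). We first build two lattices acting on a tree, and then extend both by the same nilpotent group.

Let $U=\Z_p^3$, and define linear automorphisms of $\Q_p^3$ by
\[
M_1(a,b,c)=(a,pb,c/p),\qquad M_2(a,b,c)=(a,a+b,c).
\]
Let $H$ be the HNN-extension of $U$ with two stable letters $s_1,s_2$ and relations $s_ius_i^{-1}=M_iu$ for $u\in U\cap M_i^{-1}U$. It is a tdlc group in which $U$ is compact and open. Let $X=H/U$ be the vertex set of its Bass--Serre tree, with base vertex $o$. The formulas $\varphi(a,b,c)=a$ and $\varphi(s_i)=0$ define a continuous homomorphism $\varphi\colon H\to\Z_p$.

For $0\le i<p$ put $g_i=(0,i,0)\,s_1\,(0,0,i)$. The elements $g_i^{\pm1}$ and $s_2^{\pm1}$ send $o$ to its $2p+2$ distinct neighbours. So $\Gamma_0=\langle g_0,\dots,g_{p-1},s_2\rangle$ is free and acts simply transitively on $X$. The same holds for the group $\Lambda_0$ obtained by replacing $s_2$ with $s_2\cdot(1,0,0)$. Both are cocompact lattices in $H$, and
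\[
\varphi(\Gamma_0)=0,\qquad\varphi(\Lambda_0)=\Z .
\]

Let $H$ act on the discrete group $Y=\Z[1/p]\times\Q_p/\Z_p$ by $h(y,z)=(y,z+\varphi(h)y)$. For $n\ge1$ put $h_n=s_1^{-n}s_2s_1^n$. We have
\[
M_1^{-n}M_2M_1^n(a,b,c)=(a,b+p^{-n}a,c).
\]
Using the natural homomorphism $H\to\Q_p^3\rtimes\mathrm{GL}(3,\Q_p)$, we deduce that $\varphi(U\cap h_n^{-1}Uh_n)\subseteq p^n\Z_p$. So the stabilizer of the pair $(o,h_n^{-1}o)$ fixes $(p^{-n},0)\in Y$. These pairs lie in distinct $H$-orbits, since $d(o,h_n^{-1}o)=2n+1$. There is therefore an $H$-equivariant map $\beta\colon X\times X\to Y$ with $\beta(o,h_n^{-1}o)=(p^{-n},0)$, equal to zero on all other orbits. Its values include $(p^{-n},0)$ and $(p^{-n},p^{-n})$ for all $n$, so they generate $Y$.

Extend $\beta$ bilinearly to the free abelian group $\Z^{(X)}$. Let $D=Y\times\Z^{(X)}\times\Z^{(X)}$ be the discrete group with product
\[
(w,e,f)(w',e',f')=(w+w'+\beta(e,f'),\,e+e',\,f+f').
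\]
It is generated by the two copies of $X$, and $H$ acts on it by automorphisms with open stabilizers. So $G=D\rtimes H$ is a tdlc group, in which $\Gamma=D\rtimes\Gamma_0$ and $\Lambda=D\rtimes\Lambda_0$ are finitely generated cocompact lattices. The subgroup $\Z[1/p]\times\{0\}$ of $Y$ is central in $\Gamma$.

Suppose that a finite index subgroup $\Lambda'$ of $\Lambda$ commensurates a subgroup $B$ virtually isomorphic to $\Z[1/p]$ up to finite kernel. By Proposition \ref{prop-rank}(3) we may assume $B\simeq\Z[1/p]$. This group has no non-trivial homomorphism to a free or free abelian group, so $B\le Y$.

Choose $\lambda\in\Lambda'$ whose image $\lambda_0\in\Lambda_0$ satisfies $\varphi(\lambda_0)\ne0$. The group $B\cap\lambda^{-1}B\lambda$ is isomorphic to $\Z[1/p]$, and it injects into the first factor of $Y$. So it contains an element $(y,z)$ with $\varphi(\lambda_0)y\notin\Z_p$. Then
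\[
\lambda(y,z)\lambda^{-1}-(y,z)=(0,\varphi(\lambda_0)y)
\]
is a non-trivial torsion element of $B$. This is a contradiction. \qed

\end{document}
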